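# A sharp spectral theorem for random mapping classes, and a central limit theorem for the volumes of their mapping tori

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $S$ be a closed oriented surface of genus at least 2, and let $G=\mathrm{Mod}(S)$. Fix a point $o$ in Teichmüller space $\mathcal T$, let $d$ be the Teichmüller metric, and put $|g|=d(o,go)$. For a pseudo-Anosov $g$, let $\lambda(g)$ be its stretch factor and $M_g$ its mapping torus.

Throughout, $Z_n=g_1\cdots g_n$, where the $g_i$ are independent with law $\mu$. We assume that $\mu$ is *non-elementary*: the semigroup $\Gamma_\mu$ generated by its support contains two independent pseudo-Anosov classes.

It is equivalent to ask this of the generated group. In that case $\Gamma_\mu$ contains a pseudo-Anosov $\phi$ by [Ma]. If $g\in\operatorname{supp}\mu$ does not preserve the fixed pair of $\phi$, then $g\phi^r$ is a pseudo-Anosov independent of $\phi$ for large $r$.

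Write
$$L=\lim |Z_n|/n\in(0,\infty],\qquad \Delta_n=|Z_n|-\log\lambda(Z_n)\ge0 .$$

### Previous results

Dahmani and Horbez [DH] proved the *spectral theorem*, that $\frac1n\log\lambda(Z_n)\to L$ almost surely, for finitely supported $\mu$. Baik, Choi and Kim [BCK1, Theorem A] proved it under a second moment condition for walks in Thurston's construction. They later proved it on all of $G$ under a first moment condition [BCK2]. Choi [C0] proved the central limit theorem for $\log\lambda(Z_n)$ and its converse.

The strongest almost sure comparison that I know is Choi's [C2, Theorem B]:

* with a finite $p$-th moment, $\Delta_n=o(n^{1/2p})$;
* with a finite first moment, $\limsup \Delta_n/\log n\le K$ for an unspecified $K$.

This gives $\log\lambda(Z_n)/|Z_n|\to1$ when the moment of order $1/2$ is finite. See [AS, P] for related results on matrices.

For volumes, Viaggi [V] proved that $\mathrm{vol}(M_{Z_n})/n$ converges for finitely supported walks. For infinite support, [BCK1, Theorem C] bounds the upper limit, and the authors point out that Viaggi's argument does not apply. I know of no central limit theorem for the volume, even for finite support.

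### New results

When $\mu$ has finite entropy, let $h$ be its asymptotic (Avez) entropy. It is positive. A finite first moment implies finite entropy.

**Theorem 1.** *Let $\mu$ be non-elementary.*

**(a)** *With no moment assumption, for every $\varepsilon>0$, almost surely*
$$\frac{\log\lambda(Z_n)}{d(o,Z_no)}=1-O\!\left(\frac{(\log n)^{1+\varepsilon}}{n}\right).$$
*If $\mu$ has a finite $p$-th moment with $0<p<1$, then also $\Delta_n=o((\log n)^{1/p})$ almost surely.*

**(b)** *If $\mu$ has a finite first moment, then $\limsup\Delta_n/\log n\le 2L/h$ almost surely.*

**(c)** *If $\mu$ is symmetric and has finite entropy, then, whether or not $L$ is finite,*
$$\limsup_{n\to\infty}\frac{d(o,Z_no)-\log\lambda(Z_n)}{\log n}=\frac{2L}{h}\qquad\text{almost surely.}$$

Part (a) removes every moment hypothesis. By (c), the power of $\log n$ in its rate cannot be lowered below 1. Parts (b) and (c) give an explicit value for Choi's constant, which is exact for symmetric walks.

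For $x,y\in G$, let $V(x,y)$ be the volume of the convex core of the quasi-Fuchsian manifold $Q(xo,yo)$. Put $V(g)=V(1,g)$. "WP" refers to the Weil–Petersson metric.

**Theorem 2.** *Let $\mu$ be non-elementary.*

**(a)** *Almost surely $\mathrm{vol}(M_{Z_n})/n$ converges to a constant $v\in(0,\infty]$, which is finite exactly when $\mu$ has a finite first WP moment. Moreover, for every $\varepsilon>0$, almost surely*
$$\mathrm{vol}(M_{Z_n})/V(Z_n)=1+O\big((\log n)^{1+\varepsilon}/n\big).$$

**(b)** *If $\mu$ has a finite second WP moment, then*
$$\frac{\mathrm{vol}(M_{Z_n})-nv}{\sqrt n}\Longrightarrow\mathcal N(0,\sigma^2).$$
*We have $\sigma>0$ if $\Gamma_\mu$ contains the identity or a multitwist, in particular if $\mu$ is symmetric.*

**(c)** *If $\mu$ has a finite second Teichmüller moment, then*
$$n^{-1/2}\big(\log\lambda(Z_n)-nL,\ \mathrm{vol}(M_{Z_n})-nv\big)$$
*converges in law to a centred Gaussian vector. Its covariance is nondegenerate if $\Gamma_\mu$ contains a nontrivial multitwist.*

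Positivity and the infinite case in 2(a) already follow from [Br, C2]. The new content there is the existence of the finite limit, and the rate.

The geometric input is a deterministic theorem.

**Theorem 3.** *There is $C_*$ such that $V(x,z)\le V(x,y)+V(y,z)+C_*$ for all $x,y,z\in G$. For every $R$ there is $C_R$ such that, if $yo$ lies within $R$ of the Teichmüller segment $[xo,zo]$, then*
$$V(x,z)\ge V(x,y)+V(y,z)-C_R .$$

The rest of the segment may enter the thin part arbitrarily deeply. For comparison, Masai [Ms] showed that renormalized volume fails the exact triangle inequality.

**Sources of ideas.** Section 2 localizes Gromov–Thurston smearing by means of Whitney forms. Schottky blocks and alignment come from Gouëzel [Go] and Choi [C1, C2], although I use a counting argument in place of pivotal times. The constant $L/h$ is suggested by the Ledrappier–Kaimanovich formula for the dimension of harmonic measure. The central limit theorem uses the criterion of Mathieu and Sisto [MS].

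## 2. Proof of Theorem 3

We use three known results.

* **Sullivan** (see [Th, §1]). Each boundary component of the convex core of a quasi-Fuchsian manifold is uniformly bilipschitz, in the correct homotopy class, to the facing conformal boundary with its hyperbolic metric.
* **The double limit theorem** ([Th]; see [Le, Theorem 3.2]). Suppose weighted simple closed curves $\alpha_n,\alpha_n'$ converge to measured laminations that bind $S$, and their lengths in quasi-Fuchsian manifolds $Q_n$ are bounded. Then the holonomies of $Q_n$ subconverge up to conjugacy.
* **Gabai** [Ga, Corollary 6.18]. In a compact oriented 3-manifold, the singular and embedded Thurston norms agree.

### Straight surfaces

Fix a geodesic triangulation $\mathcal K$ of the hyperbolic surface $o$, with ordered vertices and $F$ triangles. Let $\mathcal K_x$ be its image under a representative of $x\in G$.

An *$x$-surface* in a marked quasi-Fuchsian manifold $Q$ is a map $\Sigma:S\to Q$, homotopic to the marking, that is straight on each simplex of $\mathcal K_x$. It is *$D$-bounded* if its edges have length at most $D$.

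Identify $Q$ with $\mathbb R\times S$. For $p\notin\Sigma$, let $u_\Sigma(p)$ be the intersection number of $\Sigma$ with a ray from $p$ to the upper end. Thus $u_\Sigma=1$ near the lower end and $u_\Sigma=0$ near the upper end. If $\Sigma'-\Sigma=\partial c$, then
$$\int_c\theta=\int_Q(u_{\Sigma'}-u_\Sigma)\,\theta \tag{1}$$
for every bounded measurable 3-form $\theta$.

Choose a primitive $\beta_Q$ of the volume form. Put $H_Q(x)=\int_\Sigma\beta_Q$ for some $x$-surface $\Sigma$. Two $x$-surfaces differ by the boundary of $3F$ straight tetrahedra. So $H_Q(x)$ is well defined up to $3Fv_3$, where $v_3$ is the volume of the regular ideal tetrahedron.

**Lemma 2.1 (comparison).** *For $i=1,2$, let $\Sigma_i$ be a $D$-bounded $x_i$-surface in $Q$. Then for every marked quasi-Fuchsian manifold $Q'$,*
$$|H_{Q'}(x_2)-H_{Q'}(x_1)|\le\|u_{\Sigma_2}-u_{\Sigma_1}\|_{L^1(Q)}+C(D).$$

*Proof.* Let $\Theta:\mathbb H^3\to\mathbb H^3$ lift a marking-preserving homotopy equivalence $Q\to Q'$. Let $\omega(p_0,p_1,p_2)$ be the integral of the lift of $\beta_{Q'}$ over the straight triangle with vertices $\Theta p_i$. This is a continuous, alternating, $\pi_1Q$-invariant cochain. It satisfies $|\delta\omega|\le v_3$, and $\omega(\Sigma_i)$ is within $3Fv_3$ of $H_{Q'}(x_i)$.

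*Step 1: a smearing map.* In the Klein model, take a regular tetrahedron $\mathsf T$ centred at the origin, with Euclidean circumradius $r\in[1/2,1)$. Let $e_0,\dots,e_3$ be its vertices, $\nu$ its hyperbolic volume, and $t_0,\dots,t_3$ its affine barycentric coordinates. The Klein metric dominates the Euclidean metric, so $|dt_i|\le3/2$. Also $\nu\to v_3$ as $r\to1$.

Normalize the bi-invariant Haar measure on the full group $\mathrm{Isom}(\mathbb H^3)$ so that $\gamma\mapsto\gamma^{-1}p$ pushes it to volume. For a straight $k$-simplex $\sigma$ with $k\le3$, define a compactly supported signed measure on $(\mathbb H^3)^{k+1}$ by
$$\Phi\sigma=\frac1\nu\int\sum_{i_0,\dots,i_k}\left(\int_{\gamma^{-1}\sigma\cap\mathsf T}t_{i_0}\,dt_{i_1}\wedge\dots\wedge dt_{i_k}\right)[\gamma e_{i_0},\dots,\gamma e_{i_k}]\,d\gamma .$$
Brackets denote point masses, and the sum is over all tuples in $\{0,1,2,3\}^{k+1}$. The boundary of such a measure is the usual alternating sum over omitted coordinates.

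The map $\Phi$ is equivariant and sends points to probability measures. It depends only on the underlying polyhedral chain, so it kills degenerate simplices and their boundaries. By Fubini,
$$\int\mathrm{vol}_k(\gamma^{-1}\sigma\cap\mathsf T)\,d\gamma=\nu\,\mathrm{vol}_k(\sigma).$$
Hence the total variation satisfies
$$\|\Phi\sigma\|\le C\,\mathrm{vol}_k(\sigma),\qquad\text{with $C$ independent of $r$.}\tag{2}$$

*Step 2: $\Phi$ is a chain map.* For a continuous cochain $a$, put
$$W_\gamma a=\sum a(\gamma e_{i_0},\dots,\gamma e_{i_k})\,t_{i_0}\,dt_{i_1}\wedge\dots\wedge dt_{i_k}.$$
Since $\sum t_i=1$, we have $dW_\gamma a=W_\gamma\delta a$.

For almost every $\gamma$, the simplex $\gamma^{-1}\sigma$ is in general position with respect to $\mathsf T$. By Stokes, $\delta a(\Phi\sigma)-a(\Phi\partial\sigma)$ is then a sum of four terms, one for each face $\mathsf T_j=\{t_j=0\}$:
$$\frac1\nu\int\left(\int_{\gamma^{-1}\sigma\cap\mathsf T_j}W_\gamma a\right)d\gamma .$$
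On $\mathsf T_j$, the form involves only the vertices of that face. Let $s_j$ be the reflection in $\mathsf T_j$. Replacing $\gamma$ by $\gamma s_j$ preserves the domain and the form of the inner integral, but reverses its boundary orientation. So each term vanishes, and $\partial\Phi=\Phi\partial$.

*Step 3: smearing changes $\omega(\Sigma_i)$ by a bounded amount.* Identify a straight simplex with the point mass at its vertex tuple. For $\sigma=[p_0,\dots,p_k]$, define inductively
$$P\sigma=p_0*(\Phi\sigma-\sigma-P\partial\sigma),$$
where $p_0*$ prepends $p_0$. Then $P$ is equivariant and $\partial P+P\partial=\Phi-\mathrm{id}$.

By (2), $\|P\sigma\|\le C(D)$ for triangles with edges of length at most $D$, independently of $r$. Since $\Sigma_i$ is a cycle in $Q$ and $\omega$ is invariant,
$$|\omega(\Phi\Sigma_i)-\omega(\Sigma_i)|=|\delta\omega(P\Sigma_i)|\le v_3F\,C(D).$$

*Step 4: the top degree.* Write $\Sigma_2-\Sigma_1=\partial c$, with $c$ a straight 3-chain in $Q$. Since $\delta\omega$ is alternating,
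$$W_\gamma\delta\omega=\delta\omega(\gamma e_0,\dots,\gamma e_3)\cdot6\,dt_1\wedge dt_2\wedge dt_3 .$$
The form $6\,dt_1\wedge dt_2\wedge dt_3$ has total mass 1 on $\mathsf T$. By Fubini, $\delta\omega(\Phi c)=\int_c\theta$ for a measurable 3-form $\theta$ on $Q$ with $|\theta|\le v_3/\nu$. Step 2 and (1) now give
$$|\omega(\Phi\Sigma_2)-\omega(\Phi\Sigma_1)|\le\frac{v_3}{\nu}\,\|u_{\Sigma_2}-u_{\Sigma_1}\|_1 .$$
Combine this with Step 3 and let $r\to1$. ∎

The surfaces need not be embedded. The next lemma bounds the resulting error.

**Lemma 2.2.** *If $\Sigma$ is $D$-bounded, then $\int_Q\mathrm{dist}(u_\Sigma,[0,1])\le C(D)$.*

*Proof.* Let $U$ be a compact regular neighbourhood of the image of $\Sigma$. By Gabai's theorem, $\Sigma$ is homologous in $U$ to an embedded closed oriented surface $E$ whose components satisfy
$$\sum_i\max(0,-\chi(E_i))\le|\chi(S)|.$$
Each component either bounds a compact region of $Q$ or separates the ends. In the second case it maps to $S$ with degree $\pm1$, so its genus is at least that of $S$. Hence exactly one component separates the ends, and all the others are spheres or tori.

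Since $Q$ is irreducible and $\pi_1Q$ contains no $\mathbb Z^2$, each region bounded by one of these spheres or tori is a solid torus or lies in a ball. Off $U$ we have $u_\Sigma=u_E$, and $u_E\in\{0,1\}$ outside those regions.

Therefore each component $W$ of $Q\setminus\Sigma$ on which $u_\Sigma\notin\{0,1\}$ is relatively compact, and $\pi_1W$ has cyclic or trivial image in $\pi_1Q$. So $W$ lifts isometrically to $\mathbb H^3/\langle\gamma\rangle$ for some loxodromic $\gamma$. If $\rho$ is the distance to the axis of $\gamma$, the field $\tanh\rho\,\partial_\rho$ has norm at most 1 and divergence 2. Thus $\mathrm{vol}\,W\le\frac12\mathrm{area}\,\partial W$. Summing over $W$ counts each side of $\Sigma$ at most once, so
$$\mathrm{vol}\{u_\Sigma\notin\{0,1\}\}\le\mathrm{area}\,\Sigma\le\pi F .$$

It remains to bound $|u_\Sigma|$. The image of $\Sigma$ has diameter bounded in terms of $D$, and it carries $\pi_1Q$. By the Margulis lemma, the injectivity radius is bounded below on any fixed neighbourhood of it. So a generic geodesic segment of bounded length starting near $\Sigma$ crosses $\Sigma$ boundedly often. Any two complementary components are joined by such a segment. Hence $|u_\Sigma|\le C(D)$. ∎

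**Lemma 2.3.** *For every $R$ there is $D$ such that, if $d(yo,[xo,zo])\le R$, then $Q(xo,zo)$ contains a $D$-bounded $y$-surface in its convex core.*

*Proof.* We may take $y=1$. Suppose that $Q_n=Q(x_no,z_no)$ satisfies the hypothesis but has no $n$-bounded $1$-surface.

Take the unit-area quadratic differential defining $[x_no,z_no]$ at a point within $R$ of $o$. Along a subsequence these differentials converge. So their two measured foliations $\alpha_n,\alpha'_n$ converge to a binding pair. With suitable labelling,
$$\mathrm{Ext}_{x_no}(\alpha_n)\le1,\qquad \mathrm{Ext}_{z_no}(\alpha_n')\le1.$$
Hyperbolic length is at most $(2\pi|\chi(S)|\,\mathrm{Ext})^{1/2}$, so the corresponding hyperbolic lengths are bounded. We may replace $\alpha_n,\alpha'_n$ by nearby weighted simple closed curves, keeping the limits and the boundedness.

By Bers' inequality, length in $Q_n$ is at most twice the length on either conformal boundary. So the double limit theorem makes the holonomies subconverge. Send one lift of each vertex of $\mathcal K$ to a fixed point of $\mathbb H^3$, and extend equivariantly. Along the subsequence this gives uniformly bounded $1$-surfaces, a contradiction.

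Finally, projecting the vertices to the convex hull does not lengthen edges, and puts the surface in the core. ∎

### Completion of the proof

Let $Q=Q(xo,zo)$, with the lower end facing $xo$. Let $\chi_-$ be the indicator of the region below the core, and put $\chi_+=\chi_-+\mathbf 1_{\rm core}$.

Straighten Sullivan's maps, keeping the vertices fixed. This gives a uniformly bounded $x$-surface $\Sigma_x$ and $z$-surface $\Sigma_z$. The geodesic homotopies to the straightened maps are uniformly Lipschitz, so they sweep out bounded volume. Thus
$$\|u_{\Sigma_x}-\chi_-\|_1+\|u_{\Sigma_z}-\chi_+\|_1\le C.\tag{3}$$
By (1) and (3), $|H_Q(z)-H_Q(x)|\ge V(x,z)-C$. By Lemma 2.1 and (3), $|H_{Q'}(z)-H_{Q'}(x)|\le V(x,z)+C$ for every $Q'$. Hence
$$\Big|V(x,z)-\sup_{Q'}|H_{Q'}(z)-H_{Q'}(x)|\Big|\le C.\tag{4}$$
The supremum satisfies the triangle inequality. This proves the first assertion.

For the second, take $\Sigma_y$ from Lemma 2.3 and put $u=u_{\Sigma_y}$. By (4), Lemma 2.1 applied in $Q$, and (3),
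$$V(x,y)+V(y,z)\le\|u-\chi_-\|_1+\|\chi_+-u\|_1+C(R).$$
Outside the core, $u=\chi_-=\chi_+$. Inside the core, the two integrands add up to
$$|u|+|1-u|=1+2\,\mathrm{dist}(u,[0,1]).$$
By Lemma 2.2, the right side is at most $V(x,z)+C_R$. ∎

## 3. Lengths and gates

From now on, $\ell$ denotes either $|\cdot|$ or $V+C_*$, and $\ell(x,y)=\ell(x^{-1}y)$. In both cases $\ell$ is symmetric, satisfies the triangle inequality, and satisfies the second assertion of Theorem 3. Put
$$\bar\ell(g)=\lim_m\ell(g^m)/m,\qquad \Delta_n^\ell=\ell(Z_n)-\bar\ell(Z_n)\ge0.$$

We use the following known facts.

* For pseudo-Anosov $g$, $\bar\ell(g)=\log\lambda(g)$ in the first case (Bers), and $\bar\ell(g)=\mathrm{vol}(M_g)$ in the second [KM, BB].
* $V(g)$ and $d_{WP}(o,go)$ agree up to multiplicative and additive constants [Br]. Also $d_{WP}\le Cd$ (Linch).
* Almost surely $Z_n$ is eventually pseudo-Anosov. For both $d$ and $d_{WP}$, the displacement divided by $n$ converges almost surely to a constant in $(0,\infty]$. This constant is finite exactly when the first moment is finite [BCK2, C1, C2]. Choi's theorems apply to $d_{WP}$ because pseudo-Anosov classes are contracting for it [BF].

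Together with Theorem 3 and Kingman's theorem, these give
$$\ell(Z_n)/n\to L_\ell\in(0,\infty]\ \text{ a.s.},\qquad L_\ell<\infty\iff\mathbb E\,\ell(g_1)<\infty.\tag{5}$$

### Gates

Fix an integer $q\ge(3e)^{40}$. By ping-pong, $\Gamma_\mu$ contains pairwise independent pseudo-Anosov classes $\phi_1,\dots,\phi_q$. Let $A_a:\mathbb R\to\mathcal T$ be the axis of $\phi_a$, and let $\tau_a$ be its translation length. Choose nearest-point projections $X\mapsto A_a(\pi_a(X))$, normalized so that
$$\pi_a(o)=0,\qquad \pi_a(\phi_aX)=\pi_a(X)+\tau_a.$$

The axes are strongly contracting by Minsky's theorem [Mi]. We use this in a standard form. There is $B>0$, with $d(o,A_a(0))\le B$ for all $a$, such that:

**(M)** If $\pi_a(Y)-\pi_a(X)\ge B$, then $[X,Y]$ passes within $B$ of $A_a(t)$ for every $t\in[\pi_a(X),\pi_a(Y)]$.

If $T_0$ is large, then for each $X$ at most one $a$ has $|\pi_a(X)|\ge T_0$. Indeed, if $a\neq a'$ both did, applying (M) to $[o,X]$ would give $d(A_a(\pm T_0),A_{a'}(\pm T_0))\le6B$ for some choice of signs. But independent axes diverge.

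Replace the $\phi_a$ by powers so that $\tau_a\ge T_0+6B$, and so that each $\phi_a$ is the product of a chosen word of one common length $M$ in $\operatorname{supp}\mu$.

A *gate* is a pair $\mathfrak g=(p,a)$ with $p\in G$ and $1\le a\le q$. Its *centre* is $p$, and its coordinate is $\pi_{\mathfrak g}(X)=\pi_a(p^{-1}X)$. An element $x\in G$ is

* *behind* $\mathfrak g$ if $\pi_{\mathfrak g}(xo)\le-6B$;
* *ahead of* $\mathfrak g$ if $\pi_{\mathfrak g}(xo)\ge6B$.

Write $\mathfrak g\prec\mathfrak g'$ if the centre of $\mathfrak g$ is behind $\mathfrak g'$ and the centre of $\mathfrak g'$ is ahead of $\mathfrak g$. This relation is $G$-invariant. A *chain* is a sequence of gates in which consecutive gates are related by $\prec$.

By (M) and Theorem 3, there is $C_0$ such that:

**(G)** Suppose $\pi_{\mathfrak g}(xo)\le0\le\pi_{\mathfrak g}(yo)$, and either $x$ is behind $\mathfrak g$ or $y$ is ahead of it. Then $[xo,yo]$ passes within $2B$ of $po$, and
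$$\ell(x,y)\ge\ell(x,p)+\ell(p,y)-C_0.$$

**Lemma 3.1.** *Let $\mathfrak g_1\prec\dots\prec\mathfrak g_r$ have centres $p_1,\dots,p_r$. If $p_0$ is behind $\mathfrak g_1$ and $p_{r+1}$ is ahead of $\mathfrak g_r$, then*
$$\ell(p_0,p_{r+1})\ge\sum_{j=0}^r\ell(p_j,p_{j+1})-rC_0.$$

*Proof.* Put $Y=p_{r+1}o$. We show by downward induction that $\pi_{\mathfrak g_j}(Y)\ge0$ for all $j$. This holds for $j=r$.

Assume it for $j+1$. Let $A$ be the translated axis of $\mathfrak g_j$, and put $X=A(6B)$. By (G), the segment $[p_jo,Y]$ passes within $2B$ of $p_{j+1}o$. By (M), the segment $[p_jo,p_{j+1}o]$ passes within $B$ of $X$. Hence
$$d(p_jo,Y)\ge d(p_jo,X)+d(X,Y)-6B\ge d(X,Y)-B.$$
If $\pi_{\mathfrak g_j}(Y)<0$, then $[Y,X]$ passes within $B$ of $A(0)$. This gives $d(X,Y)\ge d(p_jo,Y)+3B$, a contradiction.

Now (G) gives $\ell(p_{j-1},p_{r+1})\ge\ell(p_{j-1},p_j)+\ell(p_j,p_{r+1})-C_0$ for $1\le j\le r$. Add these inequalities. ∎

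## 4. Gates along the random walk

Below, $c,C>0$ denote constants depending only on $\mu$, $\ell$ and $o$.

Cut the steps into consecutive blocks of length $2M$. Let $\rho_a>0$ be the probability that a block spells the word for $\phi_a$ twice, and put $\rho=\min_a\rho_a$. If a block does so, *mark* it with label $a$ with probability $\rho/\rho_a$, using an independent coin.

Let $\mathcal G$ be the σ-algebra generated by the set of marked blocks and the steps in the unmarked blocks. Given $\mathcal G$, the labels are independent and uniform on $\{1,\dots,q\}$.

A marked block with label $a$ and midpoint $i$ defines the gate $\mathfrak g_i=(Z_i,a)$. We have
$$\pi_{\mathfrak g_i}(X)=\pi_a(Z_{i-M}^{-1}X)-\tau_a=\pi_a(Z_{i+M}^{-1}X)+\tau_a.$$
The choice of $T_0$ therefore gives:

**(S)** Given $Z_{i-M}^{-1}x$, at most one label makes $x$ fail to be behind $\mathfrak g_i$. Given $Z_{i+M}^{-1}y$, at most one label makes $y$ fail to be ahead of $\mathfrak g_i$.

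A *window* $I=[s,t]$ consists of the steps $g_{s+1},\dots,g_t$. Its gates are those whose blocks it contains. Call random elements $x,y$ *external* to $I$ if $Z_s^{-1}x$ and $Z_t^{-1}y$ are functions of the steps outside $I$.

**Lemma 4.1.** *Let $x,y$ be external to $I$, and let $\Lambda$ be a $\mathcal G$-measurable set of $m$ marked blocks in $I$. Condition on $\mathcal G$ and on the labels of the blocks not contained in $I$. Each of the following statements then fails with probability at most $e^{-m}$.*

1. *$x$ is behind at least $9m/10$ of the gates of $\Lambda$.*
2. *$y$ is ahead of at least $9m/10$ of them.*
3. *At least $9m/10$ of them, taken in time order, form a chain.*

*Proof.* Reveal the labels from left to right. By (S), $x$ fails to be behind each of $j$ specified gates with probability at most $q^{-j}$. So statement 1 fails with probability at most $2^mq^{-m/10}\le e^{-m}$. For statement 2, reveal from right to left.

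For statement 3, read the gates of $\Lambda$ in order, keeping a stack. Push the current gate $\mathfrak g_j$ if the stack is empty or its top $\mathfrak g_i$ satisfies $\mathfrak g_i\prec\mathfrak g_j$. Otherwise remove $\mathfrak g_i$ and discard both gates. Give the discarded pair type I if $Z_i$ is not behind $\mathfrak g_j$. Otherwise give it type II, in which case $Z_j$ is not ahead of $\mathfrak g_i$. The stack is always a chain.

Record "push", "I" or "II" at each stage. There are at most $3^m$ records, and a record determines the discarded pairs. If statement 3 fails, then at least $m/40$ of these disjoint pairs have the same type.

By (S), any given record of this kind has probability at most $q^{-m/40}$: reveal the labels from left to right for type I, and from right to left for type II. Finally, $3^mq^{-m/40}\le e^{-m}$. ∎

The number of gates in a window is binomial, and is independent of the steps outside the window. Statements 1 and 2 therefore imply:

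**(W)** Let $x,y$ be external to a window of length $k$, and condition on the steps outside it. With probability at least $1-Ce^{-ck}$, the window contains a gate, $x$ is behind at least $9/10$ of its gates, and $y$ is ahead of at least $9/10$ of them.

**Lemma 4.2 (closing).** *Let $I,J\subset[0,n]$ be windows of length $k$, with $I$ before $J$. With probability at least $1-Ce^{-ck}$, there are gate times $i\in I$ and $j\in J$ such that, with $x=Z_n^{-1}Z_j$,*
$$\Delta_n^\ell\le\ell(x)+\ell(Z_i)-\ell(x,Z_i)+2C_0\le2\ell(Z_i)+2C_0 .\tag{6}$$

*Proof.* For each integer $i\in I$, the pair $(Z_i,Z_nZ_i)$ is external to $J$. For each integer $j\in J$, the pair $(Z_n^{-1}Z_j,Z_j)$ is external to $I$. Apply (W) to all these pairs and take a union bound.

Each of the four conditions in $\mathfrak g_i\prec\mathfrak g_j\prec Z_n\mathfrak g_i$ then fails for at most a tenth of the pairs of gates. So some pair satisfies all four.

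The translates of this pair by powers of $Z_n$ form a chain. Apply Lemma 3.1 between $Z_i$ and $Z_n^mZ_i$, divide by $m$, and let $m\to\infty$. We get
$$\bar\ell(Z_n)\ge\ell(Z_i,Z_j)+\ell(x,Z_i)-2C_0.$$
On the other hand, $\ell(Z_n)\le\ell(Z_i)+\ell(Z_i,Z_j)+\ell(x)$. This proves the first inequality in (6). The second is the triangle inequality. ∎

Put $S_k=\sum_{i\le k}\ell(g_i)$. Taking $I=[0,k]$ gives
$$\mathbb P(\Delta_n^\ell>2S_k+2C_0)\le Ce^{-ck}\qquad(n\ge2k).$$
Hence
$$\text{the sequence }(\Delta_n^\ell)\text{ is tight.}\tag{7}$$

Define $\Psi(x,y)=\ell(x)+\ell(y)-\ell(xy)\ge0$.

**Lemma 4.3 (deviation).** *For all $x,y\in G$ and $0\le k\le m$,*
$$\mathbb P\big(\Psi(x,Z_my)>2S_k+C_0\mid g_{k+1},\dots,g_m\big)\le Ce^{-ck}.$$
*If $\mathbb E\,\ell(g_1)^2<\infty$, then $\Psi(x,Z_m)$ and $\Psi(Z_m,x)$ are bounded in $L^2$, uniformly in $x$ and $m$.*

*Proof.* By (W), outside an event of the stated probability, some gate $\mathfrak g_i$ in $[0,k]$ has $x^{-1}$ behind it and $Z_my$ ahead of it. Then (G) and the triangle inequality give $\Psi(x,Z_my)\le2\ell(Z_i)+C_0\le 2S_k+C_0$.

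For the second claim, let $m\geq1$, and let $\kappa$ be the least $k\ge0$ with $\Psi(x,Z_m)\le2S_k+C_0$. Then $\kappa\le m$. By the first claim, $\mathbb P(\kappa\ge k\mid g_k)\le Ce^{-c(k-1)}$. So
$$\|S_\kappa\|_2\le\sum_k\|\ell(g_k)\mathbf 1_{\kappa\ge k}\|_2\le C\|\ell(g_1)\|_2.$$
Since $\Psi(Z_m,x)=\Psi(x^{-1},Z_m^{-1})$, the other bound follows by applying this to the reflected walk. ∎

## 5. Proof of Theorems 1(a) and 2(a)

Let $Y_t$ be the $\ell$-length of the product of the $t$-th block. The $Y_t$ are independent and identically distributed.

Put $k=\lceil K\log n\rceil$, with $K$ a large constant. Apply Lemma 4.2 with $I=[0,2Mk]$, and then Borel–Cantelli. Almost surely, for all large $n$,
$$\Delta_n^\ell\le2\sum_{t\le k}Y_t+C.\tag{8}$$

The Marcinkiewicz–Zygmund law says that a sum of $k$ i.i.d. variables with a finite $p$-th moment, $0<p<1$, is $o(k^{1/p})$ almost surely. With (8), this proves the last sentence of Theorem 1(a).

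For the main assertion, we compare both $\Delta_n^\ell$ and $\ell(Z_n)$ with one deterministic quantity. For $0<u<1$, put
$$b(u)=\inf\{s\ge0:\mathbb P(Y_1>s)\le u\},\qquad m_k=\sup_{k^{-2}\le u<1}u\,b(u)<\infty.$$
Note that $\mathbb P(Y_1\ge b(u))\ge u$.

**Upper bound for the defect.** After enlarging the probability space, we may write $Y_t=b(U_t)$, with the $U_t$ independent and uniform on $(0,1)$. Almost surely $U_t\ge t^{-2}$ for large $t$. So for large $k$ we have $\min_{t\le k}U_t\ge k^{-2}$, and
$$\sum_{t\le k}Y_t\le m_k\sum_{t\le k}U_t^{-1}\le m_k\,k^{1+\varepsilon}.\tag{9}$$
The last step is the Marcinkiewicz–Zygmund law with $p=1/(1+\varepsilon)$.

**Lower bound for the length.** We claim that almost surely, for large $n$,
$$\ell(Z_n)\ge cn(1+m_k).\tag{10}$$
By (5), $\ell(Z_n)\ge cn$ for large $n$. Choose a deterministic $u\in[k^{-2},1)$ such that $b=b(u)$ satisfies $ub\ge m_k/2$. Let $b_0>\max_a\ell(\phi_a^2)$ be a large constant. If $b\le b_0$, then $m_k\le2b_0$ and (10) follows. So assume $b>b_0$.

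Group the blocks in $[0,n]$ into disjoint consecutive triples. Call a triple *large* if its outer blocks are marked and its middle block has $Y_t\ge b$. The middle block of a large triple is unmarked, so the set of large triples is $\mathcal G$-measurable.

Triples are large independently, each with probability at least $(q\rho)^2u$. So the number $r$ of large triples is at least $cnu$, outside an event of probability at most $e^{-cn/k^2}$.

Apply Lemma 4.1 to the $2r$ outer gates of the large triples, with $x=1$ and $y=Z_n$. Except with conditional probability at most $3e^{-2r}$, all three statements hold. Take the chain given by statement 3. Delete initial gates until $1$ is behind the first one, and delete final gates until $Z_n$ is ahead of the last one.

At most $3/10$ of the $2r$ gates are now missing. So at least $2r/5$ large triples keep both of their gates. These two gates are consecutive in the chain, and their centres are at $\ell$-distance at least $b-C$. If $b_0$ is large enough, Lemma 3.1 gives
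$$\ell(Z_n)\ge\tfrac25r(b-C)-2rC_0\ge\tfrac15rb\ge c\,n\,m_k .$$
The exceptional probabilities are summable in $n$. This proves (10).

By (8), (9) and (10),
$$\Delta_n^\ell/\ell(Z_n)=O\big((\log n)^{1+\varepsilon}/n\big)\qquad\text{almost surely.}$$
For $\ell=|\cdot|$ this is Theorem 1(a). For $\ell=V+C_*$, together with (5), it is Theorem 2(a), with $v=L_\ell$. ∎

## 6. Proof of Theorem 1(b) and (c)

In this section $\ell=|\cdot|$. For measures of finite entropy, we use the Shannon theorem [KV]:
$$-\tfrac1t\log\mu^{*t}(Z_t)\to h\qquad\text{almost surely.}\tag{11}$$
Here $h>0$, because the support generates a nonamenable group. A finite first moment implies finite entropy, because the orbit $Go$ grows at most exponentially [KaM].

### The upper bound

Assume a finite first moment, and fix $0<\delta<h/3$. Define
$$\psi_t(g)=\sum_{m=0}^{t^2}\mathbb P\big(d(go,[o,Z_m^{-1}o])\le2B\big).$$
By proper discontinuity, a geodesic from $o$ passes within $2B$ of $go$ for at most $Ct^2$ elements $g$ with $|g|\le t^2$. So $\sum_{|g|\le t^2}\psi_t(g)\le Ct^4$.

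It follows that the set of $g$ satisfying
$$|g|\le t^2,\qquad \psi_t(g)>e^{-(h-2\delta)t},\qquad \mu^{*t}(g)\le e^{-(h-\delta)t}$$
has $\mu^{*t}$-measure at most $Ct^4e^{-\delta t}$. By Borel–Cantelli, (5) and (11), almost surely
$$\psi_t(Z_t)\le e^{-(h-2\delta)t}\tag{12}$$
for all large $t$.

Put $k=\lceil\log n/(h-3\delta)\rceil$ and $k'=k+\lceil\sqrt k\rceil$. Consider the windows
$$I_0=[k,k'],\qquad I=[k',k'+k^2],\qquad J=[n-k^2,n].$$
Almost surely, the following three statements hold for all large $n$.

1. *Inequality (6) holds for some $i\in I$ and $j\in J$.* The failure probability is at most $Ce^{-ck^2}$, which is summable in $n$.

2. *For every $i\in I$, some gate in $I_0$ has $1$ behind it and $Z_i$ ahead of it.* This event depends on $n$ only through $k$. By (W), its failure probability is at most $Ck^2e^{-c\sqrt k}$, which is summable in $k$.

3. *For all $t\in I_0$ and $j\in J$, we have $d(Z_to,[o,Z_n^{-1}Z_jo])>2B$.* Indeed, $Z_n^{-1}Z_j$ is independent of $Z_t$ and has the law of $Z_{n-j}^{-1}$, with $n-j\le t^2$. So the probability of a violation at some $t$ satisfying (12) is at most
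$$\sum_{t\ge k}e^{-(h-2\delta)t}=O\big(n^{-(h-2\delta)/(h-3\delta)}\big).$$
This is summable in $n$.

Take $i$ and $x=Z_n^{-1}Z_j$ from statement 1, and a gate $\mathfrak g_t$ from statement 2. Since $1$ is behind $\mathfrak g_t$, statement 3 and (G) force $\pi_{\mathfrak g_t}(xo)<0$. Since $Z_i$ is ahead of $\mathfrak g_t$, (G) now gives
$$\ell(x,Z_i)\ge\ell(x,Z_t)+\ell(Z_t,Z_i)-C_0\ge|x|+|Z_i|-2|Z_t|-C_0 .$$
By (6),
$$\Delta_n\le2|Z_t|+3C_0=(2L+o(1))k.$$
Letting $\delta\to0$ proves (b).

### The lower bound

Let $\mu$ be symmetric with finite entropy. The idea is to wait until the last $k$ steps undo the first $k$.

Fix $\delta,\eta>0$. We have the identity
$$|gwg^{-1}|=|w|+2|g|-\Psi(g,wg^{-1})-\Psi(g,w^{-1}).$$
By Lemma 4.3 and symmetry, there are $D$ and $m_0$ such that, for all $g$ and all $m\ge m_0$,
$$\mathbb P\big(|gZ_mg^{-1}|\ge|Z_m|+2|g|-D\big)\ge1-\eta.\tag{13}$$

Let $k\ge m_0$. Condition on $Z_k=g$, where $\mu^{*k}(g)\ge e^{-(h+\delta)k}$. By (11), such values $g$ have total probability tending to 1 as $k\to\infty$.

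For multiples $n$ of $k$ in $[3k,e^{(h+2\delta)k}]$, let
$$E_n=\{Z_{n-k}^{-1}Z_n=g^{-1}\}.$$
These events are independent, and by symmetry each has probability $\mu^{*k}(g)$. So the number that occur is binomial, with mean $N$ tending to infinity uniformly in $g$. It exceeds $N/2$ with probability $1-o(1)$.

Given $E_n$, we have $Z_n=gwg^{-1}$, where $w$ has law $\mu^{*(n-2k)}$. Then $\bar\ell(Z_n)=\bar\ell(w)\le|w|$. By (13), the expected number of $n$ for which $E_n$ occurs but $\Delta_n^\ell<2|g|-D$ is at most $\eta N$. By Markov's inequality, this number is less than $N/2$ with probability at least $1-2\eta$.

Thus, with probability at least $1-2\eta-o(1)$, some $n\in[3k,e^{(h+2\delta)k}]$ satisfies
$$\Delta_n^\ell\ge2|Z_k|-D.$$
By the reverse Fatou lemma, this happens for infinitely many $k$ with probability at least $1-2\eta$. On that event, (5) gives
$$\limsup\Delta_n/\log n\ge 2L/(h+2\delta).$$
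Let $\eta,\delta\to0$. If $L=\infty$, this proves (c). If $L<\infty$, the first moment is finite, and (b) supplies the matching upper bound. ∎

## 7. Proof of Theorem 2(b) and (c)

Let $f=\alpha|\cdot|+\beta(V+C_*)$ and $L_f=\alpha L+\beta v$, with $\alpha,\beta\in\mathbb R$. For part (b), omit the $\alpha$ terms. In both cases $\mathbb Ef(g_1)^2<\infty$.

Put $\Psi_f(x,y)=f(x)+f(y)-f(xy)$. By Lemma 4.3,
$$\sup_{x,m}\big(\|\Psi_f(x,Z_m)\|_2+\|\Psi_f(Z_m,x)\|_2\big)<\infty.\tag{14}$$

Mathieu and Sisto [MS, §4] prove the following. Suppose that $\mathbb Ef(g_1)^2<\infty$ and
$$\sup_{m,n}\|\Psi_f(Z_n,Z_n^{-1}Z_{n+m})\|_2<\infty.$$
Then $\operatorname{Var}f(Z_n)/n$ converges to some $\sigma_f^2$, and
$$\frac{f(Z_n)-nL_f}{\sqrt n}\Longrightarrow\mathcal N(0,\sigma_f^2).$$

The hypothesis follows from (14) by conditioning on $Z_n$. By (7), the difference between $f(Z_n)$ and $\alpha\log\lambda(Z_n)+\beta\,\mathrm{vol}(M_{Z_n})$ is tight. This proves the convergence in (b). By the Cramér–Wold theorem it also proves the convergence in (c).

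It remains to treat the variance.

**Lemma 7.1.** *If $\sigma_f=0$, then $|f(w)-mL_f|$ is bounded uniformly over $m\geq1$ and $w\in\operatorname{supp}\mu^{*m}$.*

*Proof.* Constants may now depend on $f$. Let $s_n$ be the standard deviation of $f(Z_n)$. By (14), $s_{2n}\ge\sqrt2\,s_n-C$. Iterating gives
$$2^{-j/2}s_{2^jn}\ge s_n-3C.$$
The left side tends to 0 as $j\to\infty$, so $s_n$ is bounded.

By (14), the sequence $\mathbb Ef(Z_n)$ is additive up to a bounded error. Hence $|\mathbb Ef(Z_n)-nL_f|$ is bounded too. So there is $C_1$ with
$$\|f(Z_n)-nL_f\|_2\le C_1\qquad\text{for all }n.\tag{15}$$

Fix $w\in\operatorname{supp}\mu^{*m}$ and let $n=Nm$. For $0\le j<N$, let $E_j=\{Z_{jm}^{-1}Z_{(j+1)m}=w\}$. Put
$$R_N=\frac1{N\mu^{*m}(w)}\sum_{j<N}\mathbf 1_{E_j}.$$
The $E_j$ are independent, so $\|R_N\|_2\to1$ as $N\to\infty$. For large $N$, Cauchy–Schwarz gives
$$\frac1N\sum_{j<N}\mathbb E\big[\,|f(Z_n)-nL_f|\ \big|\ E_j\big]=\mathbb E\big[\,|f(Z_n)-nL_f|\,R_N\big]\le2C_1.$$
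Choose $j$ for which the conditional expectation is at most $2C_1$.

Given $E_j$, we have $Z_n=UwU'$, where $U$ and $U'$ are independent walks of total length $n-m$. Also
$$f(Z_n)=f(U)+f(w)+f(U')-\Psi_f(U,w)-\Psi_f(Uw,U').$$
Take conditional expectations and apply (14) and (15). The resulting bound on $|f(w)-mL_f|$ does not depend on $w$ or $m$. ∎

Suppose that $\sigma_f=0$, and let $T\in\operatorname{supp}\mu^{*m}$ be the identity or a multitwist. Then $T$ fixes a point of the WP completion, so $V(T^r)$ is bounded by [Br]. Lemma 7.1, applied to the powers $T^r$, shows that
$$\alpha|T^r|-rmL_f\quad\text{is bounded in }r.$$

In (b), take $\alpha=0$ and $\beta=1$. Then $L_f=v>0$, a contradiction. So $\sigma>0$.

In (c), $T$ is a nontrivial multitwist, so $|T^r|\to\infty$ and $|T^r|=o(r)$. This forces first $L_f=0$, then $\alpha=0$, and finally $\beta=0$. So the covariance is nondegenerate. ∎
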